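\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\usepackage[margin=2.5cm]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\sfr}{\mathsf{r}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\scal}{\mathsf{scal}}
\newcommand{\spinc}{spin\textsuperscript{c}}

\title{A maximum principle for webs with an embedded bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Li's theorem that the monopole Floer homology of a web with an embedded bridge vanishes. Neck stretching and compactness are replaced by one application of the maximum principle on a fixed cylinder.
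\end{abstract}
\maketitle

\section{Introduction}
Two notions are needed to state the theorem.

A \emph{web} is a trivalent graph $K$ embedded in $S^3$, smoothly away from its vertices. Its edges carry no orientation and may be circles.

An \emph{embedded bridge} is an edge $e$ such that some smoothly embedded $2$-sphere meets $K$ in exactly one point, where it crosses $e$ transversely.

Kronheimer and Mrowka \cite{KMweb} showed that their instanton homology $J^\sharp(K)$ is zero exactly when $K$ has an embedded bridge. The vanishing half rests on a simple fact. A meridian of the bridge bounds a disc in the complement of $K$, so a flat connection cannot have holonomy of order two around it.

Li \cite{Li} constructed monopole Floer homologies of webs, within the framework of \cite{KMbook}, and proved the corresponding vanishing theorem. For numerical Seiberg-Witten invariants of $3$-orbifolds, a related vanishing result is due to W.~Chen \cite[Corollary~1.3]{Chen}. Monopoles need not be flat, so some analysis is required. Li stretches a neck around the sphere, bounds the spinor and the energy uniformly in the length, and uses a compactness theorem to obtain a solution on an infinite cylinder. That solution is then shown to be flat. In this paper we estimate the curvature on the sphere directly.

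\subsection{Structure of the proof}
We write $M^\circ_\bullet(K)$ for any of the three flavours (``to'', ``from'', ``bar'') of Li's homology, $M_\bullet(K)$ for the reduced group, and $\widetilde M_\bullet(K,p)$ for the framed group. The statement about $M_\bullet(K)$ below is \cite[Theorems~1.5 and~8.6]{Li}.

\begin{thm}\label{thm:main}
Let $K$ be a web with an embedded bridge. There is a bifold metric on $(S^3,K)$ for which the unperturbed Floer complexes are zero, for every $1$-set and every real \spinc{} structure. In particular,
\[
M^\circ_\bullet(K)=0,\qquad M_\bullet(K)=0,\qquad \widetilde M_\bullet(K,p)=0 .
\]
\end{thm}

The sphere that meets the bridge is a \emph{teardrop}, that is, a $2$-sphere with one cone point of order two. The theorem follows at once from a local statement in which no web appears.

\begin{prop}\label{prop:local}
Let $\check\Sigma$ be a teardrop with a metric of area $1$ and nonnegative Gauss curvature. The Seiberg-Witten equations have no solution on the Riemannian product $[-2,2]\times\check\Sigma$, for any bifold \spinc{} structure.
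\end{prop}

Here is the reason. The holonomy around the cone point forces the flux through the middle slice to be at least $\pi$ in absolute value. The maximum principle bounds the curvature on that slice by $3$. As the area is $1$ and $3<\pi$, there is no solution.

The ingredients have well-known sources. The half-integrality of the first Chern class on the teardrop is also the obstruction used by Li. The differential inequality for the spinor, and its use with the maximum principle, go back to \cite{KMthom}. Comparison with a function that blows up at the boundary is the method of Keller \cite{Keller} and Osserman \cite{Osserman}. Maximum principles for monopoles have been used on long necks by Bauer \cite{Bauer} and on complete manifolds by Sung \cite{Sung}. The closest earlier argument without compactness is the integral estimate of \cite{KMnorm}, discussed in Section~\ref{sec:remarks}. What we add is the observation that a barrier makes the obstruction local, so that a single explicit cylinder serves for all webs.

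From \cite{Li} we take only the definition of the groups. This includes their independence of the metric and the perturbation, which the notation $M^\circ_\bullet(K)$ presupposes. Proposition~\ref{prop:local} uses no Floer theory.

\subsection{Organization of the paper}
Section~\ref{sec:setup} recalls the definitions and the Weitzenb\"ock inequality. The proof of Theorem~\ref{thm:main} is in Section~\ref{sec:vanishing}. The remaining sections are not needed for it: Section~\ref{sec:adjunction} derives the adjunction inequality from the same barrier, and Section~\ref{sec:remarks} compares the argument with earlier ones.

\section{Seiberg-Witten theory on bifolds}\label{sec:setup}
\subsection{Real covers and Floer homologies}\label{subsec:floer}
We follow \cite[Sections~2, 3 and~5]{Li}. A web $K$ makes $S^3$ into an orbifold $(S^3,K)$ with cone angle $\pi$ along the edges. Such orbifolds are called \emph{bifolds}. Functions, metrics and connections on a bifold are smooth if they are smooth in the uniformizing charts.

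A \emph{$1$-set} $s$ colours the edges by $\sfr$ and $\sfc$, with exactly one $\sfc$-edge at each vertex. The $\sfr$-edges then close up to a link $K^\sfr$. The \emph{real double cover} $(\check Y,\iota)$ is the double cover of $S^3$ branched along $K^\sfr$, with its covering involution. It is a bifold, singular along the preimage of the $\sfc$-edges. A bifold metric on $(S^3,K)$ lifts to an $\iota$-invariant metric on $\check Y$.

A \emph{bifold \spinc{} structure} $\fraks$ consists of a hermitian rank-$2$ orbifold bundle $S$ and a Clifford multiplication $\rho$. It is part of the definition that, at a singular point, the local group $\bbZ/2$ acts on the fibre of $S$ with eigenvalues $+1$ and $-1$ \cite[Definition~3.1 and Remark~3.2]{Li}. Thus
\begin{equation}\label{eq:isotropy}
\text{the local group acts on the fibre of $\det S$ by $-1$.}
\end{equation}
For a \spinc{} connection $B$ and a spinor $\Psi$, the Seiberg-Witten equations are
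\begin{equation}\label{eq:SW}
\tfrac12\rho(F)=(\Psi\Psi^*)_0,\qquad D_B\Psi=0 .
\end{equation}
Here $F$ is the curvature of the connection $B^t$ induced on $\det S$, and $(\Psi\Psi^*)_0=\Psi\Psi^*-\frac12|\Psi|^2$. As usual, we work in a gauge in which the solution is smooth. A \emph{real} \spinc{} structure has in addition an antilinear lift of $\iota$ to $S$, and real solutions are those fixed by the lift.

The three Floer complexes depend on an invariant metric, a real \spinc{} structure and an \emph{admissible} perturbation $\frakq$. Their generators are real critical points of the perturbed Chern-Simons-Dirac gradient on the blown-up configuration space. Admissibility asks that the critical points be nondegenerate, that the moduli spaces of trajectories between them be regular, and that no critical point be reducible unless $c_1(\fraks)$ is torsion \cite[Definition~5.1]{Li}.

The groups $M^\circ_\bullet(K)$ are the completed homologies, summed over $1$-sets and real \spinc{} structures. The reduced group is the image of a map from the ``to'' group to the ``from'' group. The framed group is the homology of the mapping cone of an endomorphism of the ``to'' complex.

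\begin{rem}\label{rem:empty}
When $\frakq=0$, every critical point in the blow-up lies over a solution of \eqref{eq:SW}. Suppose that \eqref{eq:SW} has no solution on $\check Y$. Then there are no critical points, so $\frakq=0$ is admissible and all the complexes are zero.
\end{rem}

\subsection{The Weitzenb\"ock inequality}
The next lemma is standard; see \cite{KMthom} and \cite[Section~4]{KMbook}. We include the computation because the constants matter. Our Laplacian is $\Delta=d^*d$, which is nonnegative at an interior maximum.

\begin{lem}\label{lem:weitz}
Let $(B,\Psi)$ solve \eqref{eq:SW}, and set $f=|\Psi|^2$. Then
\[
|F|=f,\qquad \Delta f\le -f^2-\tfrac12\,\scal\cdot f .
\]
\end{lem}
\begin{proof}
The eigenvalues of $\rho(F)$ are $\pm|F|$, and those of $(\Psi\Psi^*)_0$ are $\pm\frac12f$. Hence $|F|=f$. The Weitzenb\"ock formula \cite[Appendix~D]{LM} is
\[
D_B^2=\nabla_B^*\nabla_B+\tfrac12\rho(F)+\tfrac14\scal .
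\]
Since $(\Psi\Psi^*)_0\Psi=\frac12f\Psi$, it gives $\nabla_B^*\nabla_B\Psi=-(\frac12f+\frac14\scal)\Psi$. Substitute this into
\[
\Delta f=2\,\mathrm{Re}\langle\nabla_B^*\nabla_B\Psi,\Psi\rangle-2|\nabla_B\Psi|^2
\]
and discard the last term.
\end{proof}

\section{The vanishing theorem}\label{sec:vanishing}
\subsection{Monopoles on a teardrop cylinder}
\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose that $(B,\Psi)$ is a solution. Set $f=|\Psi|^2$, and let $\check\Sigma_0=\{0\}\times\check\Sigma$ be the middle slice.

\emph{The flux is at least $\pi$.} Consider the circle of radius $\epsilon$ about the cone point of $\check\Sigma_0$. In a chart it lifts to a half circle. The holonomy of $B^t$ around it is parallel transport along the half circle, followed by the action of the local group. By \eqref{eq:isotropy}, this tends to $-1$ as $\epsilon\to0$. On its other side the circle bounds a disc $D_\epsilon\subset\check\Sigma_0$ with no singular point, so the holonomy also equals $\exp(-\int_{D_\epsilon}F)$. Therefore $\int_{\check\Sigma_0}F$ is an odd multiple of $\pi i$.

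\emph{The curvature is at most $3$.} For $-2<t<2$, define
\[
b(t)=\frac{6}{(2+t)^2}+\frac{6}{(2-t)^2}.
\]
Each summand is positive and solves $u''=u^2$, so $b''\le b^2$. The function $f-b$ tends to $-\infty$ at both ends of the cylinder, and hence attains its maximum at an interior point. If that point is singular, we work in a chart around it. Since $\scal\ge0$, Lemma~\ref{lem:weitz} shows that at the maximum
\[
0\le\Delta(f-b)=\Delta f+b''\le b^2-f^2 .
\]
Thus $f-b\le0$ at its maximum, and so everywhere. On $\check\Sigma_0$ this reads $|F|=f\le b(0)=3$.

The two steps together give the contradiction
\[
\pi\le\Big|\int_{\check\Sigma_0}F\Big|\le 3\cdot\mathrm{Area}(\check\Sigma)=3. \qedhere
\]
\end{proof}

\subsection{Application to embedded bridges}\label{subsec:bridges}
The teardrop does have a metric as in Proposition~\ref{prop:local}. Round off the corner of $\min(r/2,\,1-r)$ to obtain a smooth concave function $\varphi$ on $[0,1]$, unchanged near the endpoints. The metric
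\[
dr^2+\varphi(r)^2d\theta^2,\qquad \theta\in\bbR/2\pi\bbZ,
\]
is isometric to $\bbR^2/\{\pm1\}$ near $r=0$ and to $\bbR^2$ near $r=1$. Its Gauss curvature is $-\varphi''/\varphi\ge0$. Let $h$ be its rescaling to area $1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The sphere crossing the bridge has a collar $N\cong(-3,3)\times S^2$ that meets $K$ in $(-3,3)\times\{\mathrm{point}\}$. As a bifold, $N$ is $(-3,3)\times\check\Sigma$. Using a cutoff function, choose a bifold metric on $(S^3,K)$ that equals $dt^2+h$ on $[-2,2]\times\check\Sigma$.

Let $s$ be any $1$-set. A link crosses a sphere in $S^3$ an even number of times, so the bridge is coloured $\sfc$ and $N$ is disjoint from $K^\sfr$. Since $(-3,3)\times S^2$ is simply connected, the real double cover $\check Y$ contains two isometric copies of the bifold $N$. By Proposition~\ref{prop:local}, the equations \eqref{eq:SW} have no solution on $\check Y$, real or otherwise, for any \spinc{} structure. The theorem follows from Remark~\ref{rem:empty}.
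\end{proof}

\section{Adjunction}\label{sec:adjunction}
Adding a constant to the barrier handles every bifold surface. Let $\check\Sigma$ now be a closed, connected, oriented surface of genus $g$ with $n$ cone points of order two. Set
\[
\chi=2-2g-\frac n2,\qquad \chi_-=\max(0,-\chi).
\]
The following contains \cite[Propositions~8.1, 8.2 and~8.4]{Li}.

\begin{prop}\label{prop:adjunction}
Let $\check\Sigma$ be embedded in a closed oriented $3$-bifold $\check Y$, transversely to the singular set, which is assumed to be a link. There is a bifold metric on $\check Y$ such that \eqref{eq:SW} has no solution for any $\fraks$ with
\[
|\langle c_1(\fraks),[\check\Sigma]\rangle|>\chi_- .
\]
If $(\check Y,\iota)$ is a real bifold and $\iota(\check\Sigma)$ is disjoint from $\check\Sigma$, the metric can be chosen $\iota$-invariant.
\end{prop}
\begin{proof}
If $\check\Sigma$ is a teardrop, give it the metric $h$ of Section~\ref{subsec:bridges}. Otherwise it is a good orbifold and has a metric of constant curvature \cite[Section~2]{Scott}. We scale this metric to area $1$, so that its curvature is $2\pi\chi$. In either case the Gauss curvature is at least $-\kappa$, where $\kappa=2\pi\chi_-$.

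Choose a metric on $\check Y$ containing the product $[-2,2]\times\check\Sigma$ as a collar of $\check\Sigma$. In the real case, take the collar disjoint from its image under $\iota$, and make the same modification of an invariant metric on both.

Suppose there is a solution, and set $k=\langle c_1(\fraks),[\check\Sigma]\rangle=\frac{i}{2\pi}\int_{\check\Sigma}F$. The holonomy argument, applied to circles around all $n$ cone points, gives $k\in\frac n2+\bbZ$. On the collar, Lemma~\ref{lem:weitz} gives $\Delta f\le-f(f-\kappa)$. At a maximum of $f-b$ we therefore have $f(f-\kappa)\le b^2$, which forces $f-b\le\kappa$. Hence $|F|\le\kappa+3$ on the middle slice, and
\[
|k|\le\chi_-+\frac{3}{2\pi}<\chi_-+\frac12 .
\]
Both $k$ and $\chi_-$ lie in $\frac12\bbZ$, so $|k|\le\chi_-$.
\end{proof}

\begin{cor}[cf.\ {\cite[Corollary~8.7]{Li}}]\label{cor:three}
Let $s$ be a $1$-set of $K$. If an embedded $2$-sphere meets $K$ transversely in exactly three points, all on $\sfc$-edges, then $M^\circ_\bullet(K,s)=0$.
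\end{cor}
\begin{proof}
The sphere lifts to two disjoint copies in the real double cover, exchanged by $\iota$. Each has $\chi=\frac12$, so $\chi_-=0$, while $k\in\frac12+\bbZ$ is nonzero for every \spinc{} structure. Apply Proposition~\ref{prop:adjunction} and Remark~\ref{rem:empty}.
\end{proof}

\begin{exmp}[Handcuffs]
Join the two components of an unlink by an arc. In the only $1$-set, the arc is coloured $\sfc$. If the arc crosses a sphere separating the components once, Theorem~\ref{thm:main} applies. If it crosses three times, Corollary~\ref{cor:three} applies. This recovers the vanishing for the handcuff and the twisted handcuff of \cite[Section~9]{Li}, in all flavours.
\end{exmp}

\section{Remarks}\label{sec:remarks}
\subsection{Integral estimates}
Kronheimer and Mrowka \cite{KMnorm} proved the adjunction inequality for $3$-manifolds by integrating the Weitzenb\"ock formula. This bounds the $L^2$ norm of $F$ from above in terms of the scalar curvature, and the Cauchy-Schwarz inequality on a long neck bounds it from below. Their method can be adapted to the teardrop, and it too avoids compactness. It is global, however. It compares integrals over a family of metrics on the closed manifold, and the length of neck it requires depends on the curvature outside the neck.

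In Section~\ref{sec:vanishing}, the differential inequality is evaluated at one point for one metric. The rest of $\check Y$ plays no role.

\subsection{The metric on the teardrop}
The proof of \cite[Proposition~8.4]{Li} gives the cross-section of the neck constant positive curvature. This is possible with three cone points. It is not possible with one, because the teardrop is a bad orbifold \cite[Section~2]{Scott}. The issue is minor, since only the sign of the curvature matters, and it is the reason we wrote down the metric $h$ explicitly.

\end{document}
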